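\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\tG}{\widetilde G}
\newcommand{\oG}{\overline G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\dlp}{d_{\mathrm{LP}}}
\newcommand{\du}{d_{\mathrm U}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Optimal rates of Gaussian approximation\\ for infinite-server queues}
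\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We couple the coverage process of an arbitrary Poisson collection of intervals with a Gaussian process, with a uniform error that is logarithmic in the expected number of intervals. For the $\mathrm{M/GI}/\infty$ queue in heavy traffic this gives the L\'evy--Prokhorov rate $n^{-1/2}\log n$, with no assumption on the arrival measure or the service distribution. Barbour, Ross and Zheng obtained $n^{-1/20+\chi}$ under smoothness conditions. For the $\mathrm{GI/GI}/\infty$ queue the rate is $n^{-(r-2)/(2r+2)}$ when the inter-arrival times have $r>2$ moments, and $n^{-1/2}\log n$ when they have an exponential moment. Lower bounds show that neither the exponents nor the logarithm can be improved.
\end{abstract}

\section{Introduction}

When customers arrive quickly at an infinite-server queue, the number in the system is approximately a Gaussian process \cite{Bor,Whitt,KP}. For random walk, the error in the corresponding approximation by Brownian motion was determined by Koml\'os, Major and Tusn\'ady \cite{KMT}. For the queue, the arrivals and the departures can each be treated by their method. The two are dependent, however, and the limit is in general neither Markov nor of independent increments. Barbour, Ross and Zheng \cite{BRZ} used Stein's method to obtain the first L\'evy--Prokhorov rates for general service times. In the most favourable case their bound on $[0,T]$ has order $T^{2/5}n^{-1/20+\chi}$ for any $\chi>0$.

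In this paper we find the correct rates and remove all conditions on the service distribution. The main result, Theorem~\ref{thm:gen}, is a Koml\'os--Major--Tusn\'ady inequality for random intervals whose two endpoints have an arbitrary joint law.

\subsection{Setup}

For random elements $X,Y$ of $D[0,T]$, let $\du(X,Y)$ be the infimum of those $\epsilon$ for which some coupling has $\Prob(\|X-Y\|_\infty>\epsilon)\le\epsilon$. Let $\dlp(X,Y)$ be the L\'evy--Prokhorov distance between their laws for the Skorokhod metric $\inf_\phi\|\phi-\mathrm{id}\|_\infty\vee\|x\circ\phi-y\|_\infty$. Then $\dlp\le\du$. Constants $c,C>0$ are universal unless we say otherwise, and may change from line to line. We write $\oG=1-G$.

For $N\ge2$ we use the norm
\[
 [\xi]_N:=\inf\{a>0:\E e^{|\xi|/a}\le N\}.
\]
For a random vector, $[\xi]_N$ is the largest of the norms of its coordinates. The norm decreases in $N$, and for $k\ge1$ and $y\ge0$,
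\begin{equation}\label{eq:norm}
 [\xi]_N\le k[\xi]_{N^k},\qquad
 \Big[\max_{i\le M}|\xi_i|\Big]_{MN}\le\max_{i\le M}[\xi_i]_N,\qquad
 \Prob\big(|\xi|>[\xi]_N(\log N+y)\big)\le e^{-y}.
\end{equation}

\subsection{$\mathrm{M/GI}/\infty$ queue}

Let $\alpha$ be a finite measure on $[0,T]$, and let $G,\tG$ be distribution functions on $\R_+$. Customers arrive in a Poisson process with mean measure $n\alpha$, $n\ge2$, and have service distribution $G$. There are also $x_n$ customers present at time zero, with service distribution $\tG$. All of these variables are independent. A customer with arrival time $t$ and service time $y$ is present during $[t,t+y)$. Let $X_n(s)$ be the number present at time $s$, and put $\tX_n:=n^{-1/2}(X_n-\E X_n)$. For $x\ge0$, let $Z^x$ be the centred Gaussian process with
\[
 \E[Z^x(s_1)Z^x(s_2)]=\int_{[0,s_1]}\oG(s_2-t)\,\alpha(dt)+x\,\tG(s_1)(1-\tG(s_2)),\qquad s_1\le s_2.
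\]

\begin{theorem}\label{thm:mg}
Put $L_n:=\log(n+n\alpha[0,T]+x_n)$. For all $\alpha,G,\tG$ there is a coupling such that
\begin{equation}\label{eq:mg}
 \Prob\big(\sqrt n\,\|\tX_n-Z^{x_n/n}\|_\infty>CL_n+y\big)\le e^{-cy},\qquad y\ge0.
\end{equation}
Consequently, for any $x\ge0$ and with $\delta_n:=|\sqrt{x_n/n}-\sqrt x|$,
\[
 \dlp(\tX_n,Z^x)\le\du(\tX_n,Z^x)\le CL_nn^{-1/2}+\delta_n\sqrt{\log(2+1/\delta_n)}.
\]
\end{theorem}

The last term is zero if $\delta_n=0$. It only accounts for using the wrong number of initial customers in the limit. The first term is of the right order.

\begin{theorem}\label{thm:low}
{\rm(i)} Fix $T$, a non-atomic $\alpha\ne0$, a $G$ with $G(0)<1$ and a continuous $\tG$, and let $x_n=O(n)$. There is $c'>0$ such that, for large $n$,
\[
 \du(\tX_n,Z^{x_n/n})\ge c'n^{-1/2}\log n,\qquad \dlp(\tX_n,Z^{x_n/n})\ge\tfrac13n^{-1/2}.
\]
{\rm(ii)} Let $\alpha$ be Lebesgue measure on $[0,1]$ and $x_n=0$. Then $\sup_G\dlp(\tX_n,Z^0)\ge cn^{-1/2}\log n$ for large $n$.
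\end{theorem}

\begin{remark}
If $\alpha[0,T]=O(T)$, $T\ge1$ and $x_n=nx+O(1)$, the upper bound is $O(n^{-1/2}\log(nT))$. It is therefore informative even for horizons that are exponential in a small power of $n$. Inequality \eqref{eq:mg} also bounds the Wasserstein distance for the supremum norm by $CL_nn^{-1/2}$. Theorem~\ref{thm:low} shows that the rate is exact for $\du$ in every model covered by (i), and exact for $\dlp$ as a bound uniform in $G$. We do not determine whether $\dlp$ needs the whole logarithm when $G$ is fixed.
\end{remark}

\subsection{$\mathrm{GI/GI}/\infty$ queue}

Let $R_1,R_2,\dots$ be independent copies of $R>0$, which has mean $m$ and variance $v^2\in(0,\infty)$. Let $R_0\ge0$ be an independent delay. Customers arrive at an empty system at the times $(R_0+\dots+R_j)/n$, $j\ge0$, and have independent service times with distribution $G$. With $X_n$ the number present, put $\sigma_n^2:=nv^2/m^3$ and $\tX_n:=\sigma_n^{-1}(X_n-\E X_n)$. Let $Z$ be the centred Gaussian process with, for $s_1\le s_2$,
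\[
 \E[Z(s_1)Z(s_2)]=\frac{m^2}{v^2}\int_0^{s_1}G(s_1-t)\oG(s_2-t)\,dt+\int_0^{s_1}\oG(s_1-t)\oG(s_2-t)\,dt.
\]

\begin{theorem}\label{thm:gg}
Let $T\ge1$ and $n\ge2$, and let $G$ be arbitrary. The constants below depend only on $r$ and the laws of $R$ and $R_0$.

{\rm(i)} If $\E R^r+\E R_0^{r-1}<\infty$ for some $r>2$, then
\[
 \du(\tX_n,Z)\le C\,T^{1/(r+1)}n^{-(r-2)/(2r+2)}.
\]

{\rm(ii)} If $R$ and $R_0$ have an exponential moment, then $\du(\tX_n,Z)\le Cn^{-1/2}\log(nT)$.

{\rm(iii)} For each $r>2$ there are $G$ and an aperiodic integer-valued $R$ with $\E R^r<\infty$ for which, with the stationary delay and $T=1$, we have $\dlp(\tX_n,Z)\ge n^{-\gamma}$ for every $\gamma>(r-2)/(2r+2)$ and all large $n$.
\end{theorem}

\begin{remark}
The stationary delay satisfies the condition on $R_0$ whenever $R$ satisfies its own. Thus (i) covers the model of \cite{BRZ}, where $R$ is integer-valued, $r\ge5$ and $G$ is H\"older continuous. At $r=5$ it already gives $T^{1/6}n^{-1/4}$. Poisson arrivals show that the logarithm in (ii) is needed.
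\end{remark}

\subsection{General approximation theorem}

\begin{theorem}\label{thm:gen}
Take a Poisson process of intervals $[a,b)\subset\R$ with any finite mean measure $\nu$, of total mass $\Lambda$. Let $X(s)$ be the number of its intervals that contain $s$. Then $X$ can be coupled with a centred Gaussian process $Z$, with $\E[Z(s)Z(t)]=\nu\{I:s,t\in I\}$, so that
\[
 \E\exp\Big(c\sup_{s\in\R}|X(s)-\E X(s)-Z(s)|\Big)\le2+\Lambda.
\]
\end{theorem}

\begin{remark}
Place two copies of the line end to end, and represent a point of the plane by an interval from the first copy to the second. The theorem then approximates the two marginal counting processes of any planar Poisson process jointly, with error $O(\log\Lambda)$.
\end{remark}

For exponential service times the queue is Markov, and strong approximations with logarithmic error go back to Kurtz \cite{Kurtz}; see \cite{BCDM} for Wasserstein bounds by Stein's method. For general service times, the best rates stated for these queues that we know of are those of \cite{BRZ}. One can instead regard $X_n$ as a planar empirical process. Under regularity conditions, Hungarian constructions for classes of planar sets give $n^{-1/4}$ up to logarithms \cite{Massart,Rio,CY}, and they cannot do better for general classes \cite{Beck}. Yurinskii-type couplings with a Gaussian target, including the recent ones in \cite{CMU}, also lose a power of $n$. Our results concern couplings of interval counts. They do not replace the bounds of \cite{BRZ} for smooth test functions and general point processes.

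The proof reduces Theorem~\ref{thm:gen}, by symmetrization, to two statements about a fixed list of intervals. The first replaces random signs by Gaussian weights. It treats a fixed proportion of the intervals at a time, as in the partial colouring method of discrepancy theory \cite{Spencer}, and uses hypercontractivity to add up the errors. The second compares two Gaussian vectors whose covariances differ by a random perturbation. In both, intervals are viewed as edges of an electrical network. Our couplings come from bounding the velocity of an interpolation, an idea of Otto and Villani \cite{OV} that was combined with Stein's method in \cite{LNP,Bonis}. The lower bounds follow the Erd\H os--R\'enyi argument that shows the optimality of \cite{KMT}.

Section~\ref{sec:int} proves Theorem~\ref{thm:gen}. Sections~\ref{sec:mg} and~\ref{sec:gg} treat the two queues. The results that we quote are stated in Section~\ref{sec:aux}.

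\section{Gaussian couplings for intervals}\label{sec:int}

An \emph{interval matrix} $V$ has rows indexed by $\{1,\dots,d\}$ and columns by a finite set $E$, each column being the indicator of a possibly empty set of consecutive rows. We write $V_s\in\R^E$ for row $s$, and $\delta_e$ for the unit vectors of $\R^E$. For $S\subseteq E$, $V^S$ is the submatrix with columns in $S$, and $\Sigma_S:=V^S(V^S)^\top$. The Euclidean norm is $|\cdot|$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_\HS$ and $\|\cdot\|_*$, and $\|\cdot\|_q$ is the $L^q$ norm. Throughout, $\eps$ is a vector of independent fair signs and $g$ is a standard Gaussian vector.

We join couplings by sampling from conditional laws with fresh randomness. In particular, an $N(0,\Gamma_1+\Gamma_2)$ vector can be \emph{split} into independent $N(0,\Gamma_1)$ and $N(0,\Gamma_2)$ summands. Couplings with convergent marginals have weak limit points, and these inherit bounds on $[\cdot]_N$ by Fatou's lemma.

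\begin{lemma}\label{lem:current}
Let $V$ be an interval matrix, $e\in E$ and $F\subseteq E$, and let $c_f,w_s>0$. If $x\in\R^E$ minimizes
\begin{equation}\label{eq:energy}
 \sum_{f\in F}x_f^2/c_f+\sum_sw_s(V\delta_e-Vx)_s^2
\end{equation}
among vectors supported on $F$, then $|(V\delta_e-Vx)_s|\le1$ for all $s$. Moreover, if $\Pi$ is the orthogonal projection onto the span of a set $\cT$ of rows, then all entries of $V-V\Pi$ lie in $[-1,1]$.
\end{lemma}

\begin{proof}
Form a network on $\{0,\dots,d\}$. Join $s-1$ to $s$ by an edge of resistance $w_s$. If column $f\in F$ is the indicator of $\{a_f+1,\dots,b_f\}$, join $a_f$ to $b_f$ by an edge of resistance $1/c_f$. A unit flow from $a_e$ to $b_e$ that sends $x_f$ along each edge $f$ must send $(V\delta_e-Vx)_s$ from $s-1$ to $s$, and its energy is \eqref{eq:energy}. The minimizer is the unit current flow. It has no directed cycle, so it is a mixture of simple paths and no edge carries more than $1$.

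For the last claim take $F=E$, $c_f=1$, $w_s=1/u$ on $\cT$ and $w_s=u$ elsewhere. As $u\downarrow0$, the minimizer tends to the shortest $x$ with $(Vx)_s=V_{se}$ on $\cT$, which is $\Pi\delta_e$.
\end{proof}

\subsection{Replacing signs by Gaussian weights}

\begin{proposition}\label{prop:signs}
If $V$ is an interval matrix with $N$ non-zero columns, then $\eps$ can be coupled with $Z\sim N(0,VV^\top)$ so that $[V\eps-Z]_{2+N}\le C$.
\end{proposition}

Put $p_k:=p^{(3/2)^k}$ for $k\ge-1$, where the universal constant $p$ is so large that
\begin{equation}\label{eq:p}
 p^{-7/8}\le\tfrac1{100},\qquad \sum_{k\ge0}4p_k^{-1}\big(1+p_k^{7/8}\log p_k\big)\le\tfrac12.
\end{equation}
Call an interval matrix \emph{regular} if there are sets of rows $\cT_0\supseteq\cT_1\supseteq\cdots$, eventually empty, such that the orthogonal projections $\Pi_k$ onto their spans satisfy
\begin{equation}\label{eq:reg}
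 |(I-\Pi_k)V_s|^2\le p_k,\qquad|\Pi_k\delta_e|^2\le3p_k^{-7/8}\qquad\text{for all }k\ge0,\ s,\ e.
\end{equation}
For such a matrix, a little Gaussian noise allows the signs to be replaced at bounded cost.

\begin{lemma}\label{lem:reg}
If $V$ is regular, then $V(\eps+g/\sqrt8)$, with $\eps$ and $g$ independent, can be coupled with $H\sim N(0,\frac98VV^\top)$ so that $[V(\eps+g/\sqrt8)-H]_2\le C$.
\end{lemma}

\begin{proof}
Set $\Pi_{-1}:=I$. For $k=-1,0,\dots$ in turn, let $P$ move linearly from $\Pi_k$ to $\Pi_{k+1}$ in unit time, until it reaches $0$. Put
\[
 Q:=\tfrac98I-P^2\succeq\tfrac18I,\qquad Y:=V(P\eps+Q^{1/2}g).
\]
The law of $Y$ moves from the first law in the statement to the second. We apply Lemma~\ref{lem:flow} on each segment.

Write $w_e:=P\delta_e$, $\ell_e:=w_e^\top Q^{-1}w_e$ and $\zeta_e:=w_e^\top Q^{-1/2}g$. Since $\dot Q=-\sum_e(\dot w_ew_e^\top+w_e\dot w_e^\top)$, Gaussian integration by parts gives
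\[
 \frac d{dt}\E f(Y)=\sum_e\E\big[(\eps_e-\zeta_e)\,\nabla f(Y)\cdot V\dot w_e\big].
\]
Condition on the signs other than $\eps_e$ and on $\eps_ew_e+Q^{1/2}g$. This determines both $Y$ and $\eta_e:=\zeta_e+\ell_e\eps_e$. By Bayes' formula, $\eps_e$ has conditional mean $\tanh\eta_e$. As $\eps_e-\zeta_e=(1+\ell_e)\eps_e-\eta_e$, the derivative equals $\E[\nabla f(Y)\cdot U]$, where
\[
 U(s)=\sum_ea_e\psi_e(\eta_e),\qquad a:=(\Pi_{k+1}-\Pi_k)V_s,\qquad\psi_e(y):=(1+\ell_e)\tanh y-y.
\]
By \eqref{eq:reg} and Lemma~\ref{lem:current},
\[
 |a|\le p_k^{3/4},\qquad\max_e|a_e|\le2,\qquad\ell:=\max_e\ell_e\le Cp_k^{-7/8}.
\]
In particular $|a|\ell\le Cp_k^{-1/8}$. Also $\psi_e$ is odd, $|\psi_e(y)|\le\ell|y|+|y|^3/3$ and $|\psi_e'(y)|\le\ell+\tanh^2y$.

Let $q\ge2$. We have $\E[U(s)\mid\eps]=\sum_ea_e\theta_e\eps_e$ with constants $|\theta_e|\le C\ell$. By Khintchine's inequality this has $L^q$ norm at most $C\sqrt q\,p_k^{-1/8}$. Next, $\zeta=PQ^{-1/2}g$ and $\|PQ^{-1/2}\|\le\sqrt8$. Hence the gradient of $U(s)$ in $g$ has length at most $C(p_k^{-1/8}+D)$, where
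\[
 D:=\Big(\sum_ea_e^2\tanh^4\eta_e\Big)^{1/2}.
\]
We bound $D$ in three ways. First, $D\le p_k^{3/4}$. Second, $\|\eta_e\|_{2q}^2\le Cq\ell$ gives $\|D\|_q\le Cqp_k^{-1/8}$. Third, $\E[D\mid\eps]\le C$, and $D$ is $C$-Lipschitz in $g$ because $\max|a_e|\le2$; so $\|D\|_q\le C\sqrt q$ by \eqref{eq:pisier}. Another use of \eqref{eq:pisier}, conditionally on $\eps$, gives
\[
 \|U(s)\|_q\le C\sqrt q\,\Big(p_k^{-1/8}+\min\big\{p_k^{3/4},\ qp_k^{-1/8},\ \sqrt q\big\}\Big).
\]
Sum over $k$, using the first entry of the minimum when $p_k\le q^{2/3}$ and the second when $p_k\ge q^4$. At most five values of $k$ remain, and for those we use the third. The sum is at most $Cq$. So one coupling has error at most $Cq$ in $L^q$, for all $q$ and $s$, which proves the lemma.
\end{proof}

The next lemma finds a large regular submatrix whose covariance is almost dominated by that of the other columns.

\begin{lemma}\label{lem:select}
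Let $V$ be an interval matrix with $|E|=N\ge1$. There are $S\subseteq E$ with $|S|\ge N/4$, and $\Delta\succeq0$ with diagonal entries at most $C$, such that $V^S$ is regular and $\Sigma_S\preceq4\Sigma_{E\setminus S}+\Delta$.
\end{lemma}

\begin{proof}
Put $V_0:=0$ and $n(s):=\sum_{u\le s}|V_u-V_{u-1}|^2\le2N$. Let $\cT_k$ consist of the first rows at which $n(\cdot)$ reaches or passes each positive multiple of each $p_l$, $l\ge k$. Then $|\cT_k|\le d_k:=4N/p_k$. Every $s$ has some $s'\in\cT_k\cup\{0\}$ with $|V_s-V_{s'}|^2\le p_k$. So the first condition in \eqref{eq:reg} holds for every $V^F$, $F\subseteq E$.

Let $\Pi_k^F$ project $\R^F$ onto the span of the rows $\cT_k$ of $V^F$. Start with $F=E$. As long as some $e\in F$ has $|\Pi_k^F\delta_e|^2>p_k^{-7/8}$ for some $k$, delete $e$. To count the deletions, let $b_k(F)$ be the number of column bases of the submatrix with rows $\cT_k$ and columns $F$. Then
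\[
 1\le b_k(F)\le\sum_{i\le d_k}\binom Ni\le p_k^{d_k}.
\]
Interval matrices are totally unimodular, so by the Cauchy--Binet formula $|\Pi_k^F\delta_e|^2$ is the proportion of these bases that contain $e$. If this proportion is $1$, deleting $e$ lowers the rank and preserves $b_k$. Otherwise it multiplies $b_k$ by $1-|\Pi_k^F\delta_e|^2$. Level $k$ therefore causes at most $d_k(1+p_k^{7/8}\log p_k)$ deletions. By \eqref{eq:p}, the final set $F$ has $|F|\ge N/2$.

Apply Theorem~\ref{thm:mss} to the vectors $\Pi_0^F\delta_e$. It partitions $F$ into $S$ and $S'$, with $|S|\ge|S'|$, such that
\begin{equation}\label{eq:half}
 \tfrac13|x|^2\le|x|_S^2\le\tfrac23|x|^2\qquad\text{for all $x$ in the range of }\Pi_0^F.
\end{equation}
Here $|x|_S^2:=\sum_{e\in S}x_e^2$. Now $|\Pi_k^S\delta_e|^2$ is the supremum of $x_e^2/|x|_S^2$ over non-zero $x$ in the range of $\Pi_k^F$. So it is at most $3|\Pi_k^F\delta_e|^2$, and $V^S$ is regular.

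Finally put $W:=V^F(I-\Pi_0^F)$, whose rows have squared length at most $p$. For $\theta\in\R^d$, let $x:=(V^F)^\top\theta$ and $y:=W^\top\theta$. Applying \eqref{eq:half} to $x-y$ gives
\[
 |x|_S\le\sqrt2\,(|x|_{S'}+|y|_{S'})+|y|_S\le\sqrt2\,|x|_{S'}+\sqrt3\,|y|.
\]
Hence $\Sigma_S\preceq4\Sigma_{S'}+6WW^\top$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signs}]
Discard the zero columns. Apply Lemma~\ref{lem:select} repeatedly to the columns not yet selected, and number the selected sets in reverse order. This gives a partition $S_1,\dots,S_J$ of $E$, with $J\le C\log(2+N)$ and each $V^{S_j}$ regular, such that $\Sigma_j:=\Sigma_{S_j}$ satisfies
\begin{equation}\label{eq:dom}
 \Sigma_j\preceq4\sum_{l<j}\Sigma_l+\Delta.
\end{equation}
Here $\Delta$ is the sum of the $J$ matrices from the lemma, so its diagonal is at most $CJ$.

We construct a Markov chain $G_j\sim N(0,\frac18\Delta+\frac12\sum_{l\le j}\Sigma_l)$, starting from $G_0$ independent of $\eps$. Step $j$ has three parts.
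\begin{enumerate}
\item Using \eqref{eq:dom}, split $G_{j-1}=A_j+B_j$ with $\Cov A_j=\frac18\Sigma_j$.
\item From $A_j+V^{S_j}\eps$, generate $H_j\sim N(0,\frac98\Sigma_j)$ by Lemma~\ref{lem:reg}. The error $\xi_j:=H_j-A_j-V^{S_j}\eps$ has $[\xi_j]_2\le C$.
\item Split $H_j=H_j'+H_j''$ with $\Cov H_j''=\frac12\Sigma_j$. Put $G_j:=B_j+H_j'$, and set $H_j''$ aside.
\end{enumerate}
The signs in $S_j$ are first used in step $j$. By induction, $G_j,H_1'',\dots,H_j''$ are independent. Thus
\[
 G_0+V\eps+\sum_j\xi_j=G_J+\sum_jH_j''\sim N(0,\tfrac18\Delta+VV^\top).
\]
Split this vector as $G_0'+Z$, with $G_0'\sim N(0,\frac18\Delta)$. Then $Z-V\eps=G_0-G_0'+\sum_j\xi_j$. The coordinates of $G_0$ and $G_0'$ have variance at most $CJ$, so $[G_0-G_0']_{2+N}\le C$.

Fix $s$ and put $F_j:=\exp(c|\xi_j(s)|)$, with $c$ so small that $\|F_j\|_7\le2$. It remains to show that $\E\prod_jF_j\le2^J$. Let $\phi_j(G_j):=\E[\prod_{l>j}F_l\mid G_j]$ and $\chi_j(b,H_j):=\E[\phi_j(b+H_j')\mid H_j]$. Then
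\[
 \phi_{j-1}(G_{j-1})=\E[F_j\,\chi_j(B_j,H_j)\mid G_{j-1}].
\]
The vectors $H_j$ and $H_j'$ have squared correlation $5/9$ in every direction. So \eqref{eq:nelson} gives $\|\chi_j(b,H_j)\|_{14/5}\le\|\phi_j(b+H_j')\|_2$. Since $\frac17+\frac5{14}=\frac12$, H\"older's inequality gives
\[
 \E[F_j^2\chi_j(b,H_j)^2]\le4\,\E[\phi_j(b+H_j')^2].
\]
As $B_j$ is independent of $(F_j,H_j,H_j')$, we may integrate over $b$ to get $\|\phi_{j-1}(G_{j-1})\|_2\le2\|\phi_j(G_j)\|_2$. Since $\phi_J=1$, the claim follows, and \eqref{eq:norm} completes the proof.
\end{proof}

\subsection{Changing the covariance}

\begin{proposition}\label{prop:cov}
Let $V$ be an interval matrix of rank at most $\varrho$. Let $y=L\eps$ for a fixed matrix $L$, and suppose that $y_e\ge-1$ always. There are $Z,Z'$ whose conditional laws given $\eps$ are $N(0,VV^\top)$ and $N(0,V\diag(1+y)V^\top)$, such that $[Z-Z']_{2+\varrho}\le C\|L\|$.
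\end{proposition}

The proof needs approximations of $V$ at every resolution, adapted to given weights on the columns.

\begin{lemma}\label{lem:route}
Let $V$ be an interval matrix, let $h\ge1$, and let $\mu\colon E\to\R_+$ have total mass $\kappa$. Let $\mathcal K(h)$ be the set of $E\times E$ matrices $K$ such that $\|K\|\le2$, $\|K\|_*\le C_0h$, and all entries of $V-VK$ lie in $[-1,1]$. For a universal $C_0$, some $K\in\mathcal K(h)$ satisfies
\[
 \max_s\sum_e\mu(e)(V-VK)_{se}^2\le C_0\kappa/h.
\]
\end{lemma}

\begin{proof}
We may scale $\mu$ so that $\kappa=h^2$. Choose $c_e=4^{i(e)}\ge\mu(e)$ with $i(e)\in\mathbb Z$ and $\sum_ec_e\le8h^2$. The set $\mathcal K(h)$ is convex and compact. By the minimax theorem it is enough to find, for each strictly positive probability vector $w$, some $K\in\mathcal K(h)$ with $\sum_{s,e}w_sc_e(V-VK)_{se}^2\le Ch$.

Put $W:=\diag(w)$ and $b_e:=\sqrt{c_e}\,W^{1/2}V\delta_e$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\sum_eb_eb_e^\top$, so $\lambda_1\le8h^2$. For an integer $q\ge1$, merge adjacent blocks of rows as long as the union has $w$-mass at most $1/q$. This leaves at most $2q$ blocks, each a single row or of mass at most $1/q$. Every column of $V$ differs from a union of blocks on a set of mass at most $2/q$. Hence $\sum_{a>2q}\lambda_a\le16h^2/q$. It follows that $\lambda_a\le Ch^2/a^2$, and
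\begin{equation}\label{eq:logdet}
 \log\det\Big(I+\sum_eb_eb_e^\top\Big)\le Ch.
\end{equation}

Let $B_i$ be the matrix with columns $b_e$, $i(e)=i$, and put $A_i:=I+\sum_{j\le i}B_jB_j^\top$. Then
\[
 \tau_i:=\|A_i^{-1/2}B_i\|_\HS^2=\tr(I-A_i^{-1}A_{i-1})\le\log\det A_i-\log\det A_{i-1},
\]
so $\sum_i\tau_i\le Ch$ by \eqref{eq:logdet}. Define $K$ by its blocks: block $(j,i)$ is $2^{j-i}B_j^\top A_i^{-1}B_i$ if $j\le i$, and zero otherwise. This block has operator norm at most $2^{j-i}$. Since $A_i\succeq A_j$, its trace norm is at most $2^{j-i}\sqrt{\tau_j\tau_i}$. Summing along block diagonals gives $\|K\|\le2$ and $\|K\|_*\le2\sum_i\tau_i$.

Direct substitution gives
\[
 \sqrt{c_e}\,W^{1/2}(V-VK)\delta_e=A_{i(e)}^{-1}b_e.
\]
The squared lengths of these vectors sum to at most $\sum_i\tau_i\le Ch$, as required. The same identity shows that $x=K\delta_e$ satisfies $x_f=c_f\sum_sw_sV_{sf}(V\delta_e-Vx)_s$ for $f$ in $F:=\{f:i(f)\le i(e)\}$. So $x$ minimizes \eqref{eq:energy}, and Lemma~\ref{lem:current} bounds the entries of $V-VK$.
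\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
Let $J\ge1$ be minimal with $2^J\ge\varrho$. Put $K_{-1}=K_0:=0$, and let $K_J$ be the projection onto the row space of $V$. Given $K_j\in\mathcal K(2^j)$ for $0<j<J$, define for $0\le j<J$
\[
 M_j:=\tfrac12(K_{j+1}-K_{j-1}),\qquad\text{so that}\quad\|M_j\|\le2,\quad\|M_j\|_*\le C2^j.
\]
For $l\le j$ introduce the weights
\[
 \omega_l(e):=\delta_e^\top(M_l^\top M_l)^{1/2}\delta_e,\qquad
 \omega_{lj}(e):=(M_j\delta_e)^\top(M_lM_l^\top)^{1/2}M_j\delta_e.
\]
Each has total mass at most $C2^l$. By the polar decomposition of $M_l$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:omega}
 |M_l\delta_e|^2\le2\omega_l(e),\quad|M_l^\top M_j\delta_e|^2\le2\omega_{lj}(e),\quad
 \langle M_l\delta_e,M_j\delta_e\rangle^2\le\omega_l(e)\omega_{lj}(e).
\end{equation}
The weight $\mu_j:=\sum_{l\le j}2^{(j-l)/2}(\omega_l+\omega_{lj})$ has mass at most $C2^j$ and is continuous in $(K_i)$.

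Map $(K_j)_{0<j<J}$ to the set of those $(K_j')\in\prod_j\mathcal K(2^j)$ with $\max_s\sum_e\mu_j(e)(V-VK_j')_{se}^2\le C_1$ for all $j$. For a universal $C_1$ this set is non-empty, by Lemma~\ref{lem:route}. It is convex, and the map has a closed graph. By Kakutani's theorem there is a fixed point, which we use from now on.

Fix $s$, and let $r_j\in[-1,1]^E$ be row $s$ of $R_j:=V-VK_j$. Then
\begin{equation}\label{eq:fixed}
 \sum_er_j(e)^2\big(\omega_l(e)+\omega_{lj}(e)\big)\le C2^{-(j-l)/2},\qquad0\le l\le j<J,
\end{equation}
the case $j=0$ being immediate. Put $T_j:=M_j\diag(r_j)$. For $l\le j$, we obtain from \eqref{eq:omega} and $|r_l(e)|\le1$ that
\begin{align*}
 \|T_l^\top T_j\|^2&\le\|M_l^\top M_j\diag(r_j)\|_\HS^2\le2\sum_er_j(e)^2\omega_{lj}(e),\\
 \|T_lT_j^\top\|^2&\le4\|M_l\diag(r_j)\|_\HS^2\le8\sum_er_j(e)^2\omega_l(e),\\
 |\tr(T_l^\top T_j)|^2&\le\sum_er_l(e)^2\omega_l(e)\ \sum_er_j(e)^2\omega_{lj}(e).
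\end{align*}
By \eqref{eq:fixed}, all three are at most $C2^{-(j-l)/2}$. Lemma~\ref{lem:cotlar} and the third bound show that $T:=\sum_jT_j$ satisfies
\begin{equation}\label{eq:T}
 \|T\|\le C,\qquad\|T\|_\HS^2\le CJ.
\end{equation}

Now fix $y$, and put $\Theta:=\sum_{j=0}^{J-1}R_j\diag(y)M_j^\top$. Its row $s$ is $Ty$. We have $VM_j=\frac12(R_{j-1}-R_{j+1})$, $R_{-1}=R_0=V$ and $R_J=0$. So the sum telescopes to give
\[
 \Theta V^\top+V\Theta^\top=V\diag(y)V^\top.
\]
Let $Y_t:=\sqrt{1-t}\,Vg+\sqrt t\,Z''$, with $Z''\sim N(0,V\diag(1+y)V^\top)$ independent of $g$. Then
\[
 \frac d{dt}\E f(Y_t)=\E\tr\big(\Theta^\top\nabla^2f(Y_t)V\big)=(1-t)^{-1/2}\,\E[\nabla f(Y_t)\cdot\Theta g].
\]
Lemma~\ref{lem:flow} gives a coupling, for this $y$, with $\|Z(s)-Z'(s)\|_q\le C\sqrt q\,|Ty|$ for all $s$ and $q$. Hence
\[
 \E\exp(\theta|Z(s)-Z'(s)|)\le2\,\E\exp(C\theta^2|TL\eps|^2).
\]
For any matrix $Q$, and $u\ge0$ with $4u\|Q\|^2\le1$,
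\[
 \E e^{u|Q\eps|^2}=\E e^{\sqrt{2u}\,g^\top Q\eps}\le\E e^{u|Q^\top g|^2}\le e^{2u\|Q\|_\HS^2}.
\]
Take $Q=TL$ and $\theta=c/\|L\|$. By \eqref{eq:T} the exponential moment is at most $2e^{CJ}$, and \eqref{eq:norm} finishes the proof.
\end{proof}

\subsection{Independent intervals}

To introduce signs, we use a \emph{tournament} on independent random vectors $\xi_1,\dots,\xi_n$. Take $2^K$ independent copies of each $\xi_i$. In rounds $k=K,\dots,1$, pair up the $2^k$ remaining copies of each $\xi_i$, and let a fresh fair sign choose the survivor of each pair. At each stage the survivors are independent copies, and we identify the last with $\xi_i$.

\begin{lemma}\label{lem:sample}
Let $\eta_1,\dots,\eta_n\in\R^d$ be indicators of independent random intervals, with $\sum_i\Prob(\eta_i\ne0)\le\Lambda$, and put $\Gamma:=\sum_i\eta_i\eta_i^\top$. There are $Z',Z$ whose conditional laws given $(\eta_i)$ are $N(0,\Gamma)$ and $N(0,\E\Gamma)$, such that $[Z'-Z]_{2+\Lambda}\le C$.
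\end{lemma}

\begin{proof}
Run a tournament on the $\eta_i$. Let $V$ have as columns the vectors entering round $k$, and put $\Gamma_k:=2^{-k}VV^\top$, with $\Gamma_0:=\Gamma$. Then $\Gamma_{k-1}=2^{-k}V\diag(1+y)V^\top$, where $y$ is $+1$ on winners and $-1$ on losers. Thus $y=L\eps$ with $\|L\|=\sqrt2$ and $\eps$ independent of $V$. The expected rank of $V$ is at most $2^k\Lambda$.

Conditionally on the whole tournament, join the couplings of Proposition~\ref{prop:cov} to obtain $Z_k\sim N(0,\Gamma_k)$, $0\le k\le K$. They satisfy
\[
 \E\exp\big(c2^{k/2}|Z_k(s)-Z_{k-1}(s)|\big)\le2+2^k\Lambda\le(2+\Lambda)^{k+1}.
\]
So $[Z_0-Z_K]_{2+\Lambda}\le C\sum_k(k+1)2^{-k/2}\le C$. As $K\to\infty$, $\Gamma_K\to\E\Gamma$ in probability. Any weak limit of $((\eta_i),Z_0,Z_K)$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:indep}
Let $\xi_1,\dots,\xi_n\in\R^d$ be indicators of independent, possibly empty, random intervals, each with a non-random left endpoint. Suppose that $\sum_i\Prob(\xi_i\ne0)\le\Lambda$. Then $S:=\sum_i(\xi_i-\E\xi_i)$ can be coupled with $Z\sim N(0,\Cov S)$ so that $[S-Z]_{2+\Lambda}\le C$.
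\end{proposition}

\begin{proof}
Run a tournament on the $\xi_i$. Let $S_k$ be $2^{-k}$ times the centred sum of the vectors entering round $k$, with $S_0:=S$. Two copies of $\xi_i$ are nested, so their difference is $\pm$ the indicator $\eta$ of an interval. Hence
\[
 S_{k-1}-S_k=2^{-k}\sum_e\eps_e\eta_e,
\]
where $e$ runs over the pairs of round $k$. The $\eta_e$ are independent, $\sum_e\Prob(\eta_e\ne0)\le2^k\Lambda$ and $\E\sum_e\eta_e\eta_e^\top=2^k\Cov S$.

Let $\cF_k$ be generated by all the copies and by everything constructed before round $k$. The $\eta_e$ are $\cF_k$-measurable, and the signs are independent of $\cF_k$. Proposition~\ref{prop:signs} gives $Z_k'$ with conditional law $N(0,\sum_e\eta_e\eta_e^\top)$ given $\cF_k$. From $Z_k'$ and $(\eta_e)$, generate $Z_k$ by Lemma~\ref{lem:sample}. Then $Z_k\sim N(0,2^k\Cov S)$ is independent of $\cF_k$, and
\[
 \Big[\sum_e\eps_e\eta_e-Z_k\Big]_{2+2^k\Lambda}\le C.
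\]
The $Z_k$ are therefore independent, and $\sum_k2^{-k}Z_k\sim N(0,(1-2^{-K})\Cov S)$. Moreover
\[
 \Big[S-S_K-\sum_k2^{-k}Z_k\Big]_{2+\Lambda}\le C\sum_k(k+1)2^{-k}\le C.
\]
Let $K\to\infty$, noting that $S_K\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\mu$ be the mean measure of all the endpoints, and put $F(s):=\mu(-\infty,s]$. Move each endpoint $x$ to $F(x-)+U\mu\{x\}$, using independent uniform variables $U$. This gives a Poisson process of intervals whose coverage process, composed with $F$, is almost surely $X$. So we may assume that $\mu$ is Lebesgue measure on $[0,2\Lambda]$.

Restricted to the integers $0,\dots,\lceil2\Lambda\rceil$, $X$ is a sum $\sum_IN_I\one_I$ over finitely many intervals $I$. The $N_I$ are independent Poisson variables with total mean at most $\Lambda$. Approximate each $N_I$ by a sum of Bernoulli variables with the same total mean, apply Proposition~\ref{prop:indep}, and pass to the limit. This gives $[X-\E X-Z]_{2+\Lambda}\le C$ at the integers. Extend the coupling to both processes by their conditional laws.

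On a unit interval, $X-\E X$ oscillates by at most $1$ plus a Poisson variable of mean at most $1$. Since $\E(Z(s)-Z(t))^2\le|s-t|$, the oscillation of $Z$ there is controlled by \eqref{eq:osc}. Now apply \eqref{eq:norm}.
\end{proof}

\section{$\mathrm{M/GI}/\infty$ queue: Proofs of Theorems \ref{thm:mg} and \ref{thm:low}}\label{sec:mg}

\begin{proof}[Proof of Theorem~\ref{thm:mg}]
The arriving customers occupy a Poisson process of intervals with $\Lambda\le n\alpha[0,T]$, to which Theorem~\ref{thm:gen} applies. Independently, the initial customers contribute an empirical process. By Theorem~\ref{thm:kmt}(i) it can be coupled with $\sqrt{x_n}\,B^{\mathrm{br}}\circ\tG$, where $B^{\mathrm{br}}$ is a Brownian bridge. Adding the two errors and using \eqref{eq:norm} gives \eqref{eq:mg}.

Using the same bridge for $Z^x$, we have $\|Z^{x_n/n}-Z^x\|_\infty\le\delta_n\|B^{\mathrm{br}}\|_\infty$. Also $\Prob(\|B^{\mathrm{br}}\|_\infty>u)\le2e^{-2u^2}$. Take $u^2=\log(2+1/\delta_n)$, and $y=c^{-1}\log n$ in \eqref{eq:mg}.
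\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
(i) The mean measure of arrivals and departures in $(0,T]$ is non-atomic and has mass $O(n)$. Cut $(0,T]$ into windows of mass $L:=\gamma\log n$, the last possibly lighter. Choose $y_0>0$ with $\oG(y_0)>0$, and call an arrival \emph{long} if its service time exceeds $y_0$. Call a window \emph{good} if its length is at most $y_0$ and it has at least $\theta L$ long arrivals in expectation. For some $\theta\in(0,1]$, not depending on $\gamma$, there are at least $\theta n/L$ good windows when $n$ is large.

Let $K$ be a large constant, and set $\gamma:=1/(4K\log(K/\theta))$. For large $n$,
\begin{equation}\label{eq:pois}
 \Prob(\mathrm{Po}(\theta L)\ge KL)\ge e^{-2KL\log(K/\theta)}=n^{-1/2}.
\end{equation}
So with probability tending to one, some good window has at least $KL$ long arrivals. Consider the last such window. The departures in a good window are independent of the long arrivals in that window and in later ones. Their number has mean and variance at most $L$, so with probability tending to one it is at most $2L$. Then $X_n-\E X_n$ increases by at least $(K-3)L$ across the window.

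The increment of $\sqrt nZ^{x_n/n}$ across any window has variance at most $L$. The probability that one of them exceeds $KL/2$ is $O(n^{1-K^2\gamma/8})$, which tends to zero if $K$ is large. Under any coupling, therefore, $2\sqrt n\|\tX_n-Z^{x_n/n}\|_\infty\ge(K/2-3)L$ with probability tending to one.

For the second bound, $Z^{x_n/n}$ is continuous, while $\tX_n$ has a jump of size $n^{-1/2}$ with probability tending to one. Such a path is at Skorokhod distance at least $\frac12n^{-1/2}$ from every continuous path.

(ii) Take $\theta=1$, choose $K$ and $L$ as above, and let $G$ be the point mass at $L/n$. The variables $X_n(kL/n)$, $1\le k\le n/L$, are independent $\mathrm{Po}(L)$. By \eqref{eq:pois}, $\sup\sqrt n\tX_n\ge(K-1)L$ with probability tending to one. On the other hand $\sqrt nZ^0(s)=B(ns)-B((ns-L)_+)$ for a Brownian motion $B$. Its supremum exceeds $KL/2$ with probability at most $Cne^{-cK^2L}$, which tends to zero for large $K$. The supremum is $1$-Lipschitz for the Skorokhod metric, and the claim follows.
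\end{proof}

\section{$\mathrm{GI/GI}/\infty$ queue: Proof of Theorem \ref{thm:gg}}\label{sec:gg}

We first show that the queue can be approximated as well as its arrival process can, up to a logarithm. Processes are extended by zero to negative times. For non-decreasing $A$ and $s_1\le s_2$, put
\[
 K_A(s_1,s_2):=\int_{[0,s_1]}G(s_1-t)\oG(s_2-t)\,A(dt).
\]
Also put $\cG f(s):=f(s)-\int f(s-y)G(dy)$, so that $\|\cG f\|_\infty\le2\|f\|_\infty$.

\begin{proposition}\label{prop:transfer}
Let $H\ge2$ be an integer and $\lambda,\sigma>0$. Let $A$ be any counting process and $B$ a Brownian motion on the same space, and put
\[
 A_0(u):=\lambda u,\qquad D:=\sup_{u\le H}|A(u)-\lambda u-\sigma B(u)|.
\]
Let $X$ be the infinite-server queue with arrival process $A$, and with independent service times of law $G$ that are independent of $(A,B)$. On an extension of the space there is a centred Gaussian process $Z_0$, with covariance $K_{A_0}$ and independent of $B$, such that
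\[
 \sup_{s\le H}|X(s)-\cG A_0(s)-\sigma\cG B(s)+Z_0(s)|\le CD+W,\qquad[W]_H\le C.
\]
The constants depend only on $\lambda$ and $\sigma$.
\end{proposition}

\begin{proof}
Call a random variable \emph{small} if its modulus is at most $CD+W$ with $[W]_H\le C$. By \eqref{eq:norm}, a bounded sum of small variables is small, as is a maximum of $O(H)$ uniformly small ones. With $t_j$ the arrival times and $Y_j$ the service times,
\[
 X=\cG A-M,\qquad M(s):=\sum_j\big(\one\{t_j+Y_j\le s\}-G(s-t_j)\big).
\]
So it suffices to make $\sup|M-Z_0|$ small.

Put $b:=\sigma^2/\lambda$ and $\tau_k:=kb/\lambda$, and define
\[
 A_1(u):=\sum_{k\ge1:\tau_k\le u}b,\qquad A_2(u):=\sum_{k\ge1:\tau_k\le u}b(1+\eps_k).
\]
By Theorem~\ref{thm:kmt}(ii), the signs can be coupled with $B$, independently of the service times, so that $\sup_{u\le H}|A-A_2|$ is small. Let $\cF:=\sigma(A,B,\eps)$. Conditionally on $\cF$, we construct centred Gaussian vectors $Z_A,Z_2,Z_1,Z_0$ on $\{0,\dots,H\}$, with covariances $K_A,K_{A_2},K_{A_1},K_{A_0}$.

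\emph{From $M$ to $Z_A$.} Apply Proposition~\ref{prop:indep} to the indicators $\one\{s<t_j+Y_j\}$, $t_j\le H$. The admissible couplings form a non-empty compact set, from which we select measurably in $A$. This gives
\[
 \E[e^{c|M(s)-Z_A(s)|}\mid\cF]\le2+A(H).
\]
Since $A(H)\le\lambda H+\sigma|B(H)|+D$, we have $\E[(2+A(H))e^{-D}]\le CH$. So the error is small.

\emph{From $Z_A$ to $Z_2$, and from $Z_1$ to $Z_0$.} We use the Kiefer process representation, as in \cite{KP}. Take a white noise on $\R_+^2$ with intensity $du\,G(dy)$. For non-decreasing $A'$, the integral against it of
\[
 \one\{u\le A'(s-y)\}-\int\one\{u\le A'(s-y')\}\,G(dy')
\]
is a Gaussian process in $s$ with covariance $K_{A'}$. Use the same noise for $A'$ and $A''$. The difference $\xi$ at time $s$ then has variance at most
\[
 \int|A'(s-y)-A''(s-y)|\,G(dy)\le\Delta:=\sup_{u\le H}|A'(u)-A''(u)|.
\]
Now $|\xi|\le\Delta+\xi^2/(4\Delta)$ and $\E[e^{\xi^2/(4\Delta)}\mid\cF]\le\sqrt2$. In both our cases $\Delta$ is small, and hence so is $\xi$.

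\emph{From $Z_2$ to $Z_1$.} Let $\eta_k$ be the indicator of the set of integers $s$ at which $\one\{\tau_k+Y\le s\}$ and $\one\{\tau_k+Y'\le s\}$ differ, where $Y,Y'$ are independent with law $G$. This set is an interval, and
\[
 K_{A_1}=\frac b2\sum_k\E[\eta_k\eta_k^\top],\qquad K_{A_2}=\frac b2\sum_k(1+\eps_k)\E[\eta_k\eta_k^\top].
\]
Approximate the law of each $\eta_k$ by the uniform law on a list of $N$ intervals, and let $V$ have all these as columns. The two covariances become $\frac b{2N}VV^\top$ and $\frac b{2N}V\diag(1+y)V^\top$. Here $y$ repeats each $\eps_k$ exactly $N$ times, so $y=L\eps$ with $\|L\|=\sqrt N$. The rank of $V$ is at most $H+1$. Proposition~\ref{prop:cov} bounds $[\cdot]_{H+3}$ of the error by $C\sqrt b$, uniformly in $N$. Let $N\to\infty$.

The conditional law of $Z_0$ is not random, so $Z_0$ is independent of $B$. Extend it to $[0,H]$ by its conditional law. Its increments have variance at most $\lambda|s-t|$, so by \eqref{eq:osc} its oscillations on unit intervals are small. The variable $\omega:=\sup_{u\le H}(A(u)-A(u-1))$ is also small. Given $\cF$, the number $N_i$ of departures in $(i,i+1]$ is a sum of independent indicators with total mean at most $\omega$. Hence $\E e^{N_i-2\omega}\le1$. The oscillation of $M$ on $[i,i+1]$ is at most $N_i+\omega$, so it too is small.
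\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gg}]
Multiply time by $n$, so that the service times become $nY_j$. Take $H:=\lceil nT\rceil$, $\lambda:=1/m$ and $\sigma^2:=v^2/m^3$. After rescaling, $\sigma\cG B-Z_0$ has the covariance of $\sigma_nZ$. By Wald's identity and Lorden's inequality \cite{Lorden}, $\sup_u|\E A(u)-u/m|\le C$. Hence $\E X=\cG(\E A)$ differs from $\cG A_0$ by at most $C$. Proposition~\ref{prop:transfer} now gives
\begin{equation}\label{eq:ggerr}
 \|\tX_n-Z\|_\infty\le Cn^{-1/2}(1+D+W).
\end{equation}

To bound $D$, apply Theorem~\ref{thm:kmt}(iii) to the renewals after time $R_0$. Call the resulting error $D^\circ$, and precede the resulting Brownian motion by an independent one, $B'$, run for time $R_0$. Then
\[
 D\le D^\circ+1+(R_0\wedge H)/m+\sigma\sup_{u\le R_0\wedge H}|B'(u)|.
\]
The supremum exceeds $y$ with probability at most $\Prob(R_0\wedge H>y)+4e^{-y/2}$. In case (i), $\Prob(R_0\wedge H>y)\le Cy^{1-r}\one\{y<H\}\le CHy^{-r}$, and so $\Prob(D>y)\le CHy^{-r}$. Take $y:=(Tn^{3/2})^{1/(r+1)}$. Then $nTy^{-r}=y/\sqrt n$ and $\log H\le Cy$, so \eqref{eq:ggerr} gives (i). In case (ii) the same decomposition gives $[D]_H\le C$, and (ii) follows.

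For (iii), let $\Prob(R=k)$ be proportional to $k^{-r-1}\log^{-2}(k+1)$, $k\ge1$, and let $G(1)=0$. Then $Z$ is a standard Brownian motion and $\E X_n(s)=\lfloor ns\rfloor/m$. We may assume that $\gamma<(r-2)/(2r)$. Put $\epsilon:=n^{-\gamma}$ and $y:=\epsilon\sqrt n\log^2n$. By the range of $\gamma$,
\[
 n\Prob(R>y)\to0,\qquad n\Prob(R>y)/\epsilon\to\infty.
\]
Consider the first gap longer than $y$ among the first $n/(2m)$ gaps. By the law of large numbers, with probability at least $cn\Prob(R>y)$ there is such a gap and it begins before time $2n/3$. During it, $\tX_n$ is non-increasing and falls by at least $c\epsilon\log^2n$.

A continuous path within Skorokhod distance $2\epsilon$ of such a path has a stretch on which it falls by $c\epsilon\log^2n-4\epsilon$ and never rises by more than $4\epsilon$. For $Z$, this forces a run of at least $c\log^2n$ downward steps of the simple random walk embedded at spacing $5\epsilon$. The expected number of steps before time $1$ is $O(\epsilon^{-2})$. So such a run has probability $O(\epsilon^{-2}2^{-c\log^2n})=o(\epsilon)$. Hence $\dlp(\tX_n,Z)\ge\epsilon$ for large $n$.
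\end{proof}

\section{Auxiliary results}\label{sec:aux}

The first result turns a bound on velocities into a coupling.

\begin{lemma}\label{lem:flow}
Let $(Y_t,U_t)$, $0\le t\le1$, be jointly measurable random vectors in $\R^d\times\R^d$. Suppose that the law of $Y_t$ is weakly continuous, that $\int_0^1\E|U_t|^{3/2}dt<\infty$, and that $\frac d{dt}\E f(Y_t)=\E[\nabla f(Y_t)\cdot U_t]$ on $(0,1)$ for all $f\in C_c^\infty$. Then there is a single coupling of $Y_0$ and $Y_1$ such that
\[
 \|Y_1(s)-Y_0(s)\|_q\le\int_0^1\|U_t(s)\|_q\,dt\qquad\text{for all coordinates $s$ and all }q\ge1.
\]
\end{lemma}

\begin{proof}
The laws solve the continuity equation with velocity $u_t(y):=\E[U_t\mid Y_t=y]$. By the superposition principle \cite[Theorem~8.2.1]{AGS}, there is a random absolutely continuous path $\gamma$ with $\dot\gamma_t=u_t(\gamma_t)$ and $\gamma_t$ distributed as $Y_t$. Apply the inequalities of Minkowski and Jensen to $\gamma_1-\gamma_0$.
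\end{proof}

We use three Gaussian inequalities. For Lipschitz $u$ and $q\ge1$ \cite{Pisier},
\begin{equation}\label{eq:pisier}
 \|u(g)-\E u(g)\|_q\le C\sqrt q\,\big\||\nabla u(g)|\big\|_q.
\end{equation}
If $g,g'$ are jointly Gaussian standard vectors with cross-covariance $\rho I$, then \cite{Nelson}
\begin{equation}\label{eq:nelson}
 \big\|\E[u(g')\mid g]\big\|_{1+\rho^{-2}}\le\|u(g')\|_2.
\end{equation}
A centred Gaussian process on $[0,1]$ with $\E(Z(s)-Z(t))^2\le\lambda|s-t|$ has a continuous version. By Dudley's entropy bound and Gaussian concentration, it satisfies
\begin{equation}\label{eq:osc}
 \Big[\sup_s|Z(s)-Z(0)|\Big]_2\le C\sqrt\lambda.
\end{equation}

\begin{theorem}[{\cite[Corollary~1.5]{MSS}}]\label{thm:mss}
If $\sum_eu_eu_e^\top=I$ and $|u_e|^2\le\delta$ for all $e$, the indices can be partitioned into two sets, on each of which $\|\sum u_eu_e^\top\|\le(2^{-1/2}+\sqrt\delta)^2$. For $\delta=1/100$ this bound is less than $2/3$.
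\end{theorem}

\begin{lemma}[{Cotlar--Stein \cite[Chapter~VII]{Stein}}]\label{lem:cotlar}
If $\|T_l^\top T_j\|$ and $\|T_lT_j^\top\|$ are at most $\beta(j-l)^2$ for all $j,l$, then $\|\sum_jT_j\|\le\sum_{k\in\mathbb Z}\beta(k)$.
\end{lemma}

Parts (i) and (ii) of the last result are from \cite{KMT}. Part (iii) goes back to \cite{CHS}; the forms stated here are in \cite[Theorem~2]{BS2} and \cite[Theorem~1]{BS1}.

\begin{theorem}\label{thm:kmt}
The following couplings exist, with $B$ a Brownian motion.

{\rm(i)} For the empirical distribution function $F_k$ of $k$ independent uniform variables,
\[
 \Big[\sup_t|k(F_k(t)-t)-\sqrt kB^{\mathrm{br}}(t)|\Big]_{2+k}\le C.
\]

{\rm(ii)} $\big[\sup_{u\le k}|\sum_{i\le u}\eps_i-B(u)|\big]_{2+k}\le C$.

{\rm(iii)} Let $A^\circ$ count the renewals $R_1,R_1+R_2,\dots$, and put
\[
 D^\circ:=\sup_{u\le H}|A^\circ(u)-u/m-vm^{-3/2}B(u)|,\qquad H\ge2.
\]
If $\E R^r<\infty$ for some $r>2$, then $\Prob(D^\circ>y)\le CHy^{-r}$ for all $y>0$. If $R$ has an exponential moment, then $[D^\circ]_H\le C$. Here $C$ depends on $r$ and the law of $R$.
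\end{theorem}

\begin{thebibliography}{99}\small
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.
\bibitem{BRZ} A. D. Barbour, N. Ross and G. Zheng. Stein's method, Gaussian processes and Palm measures, with applications to queueing. arXiv preprint, October 2021.
\bibitem{BS1} E. Bashtova and A. Shashkin. Strong Gaussian approximation for cumulative processes. arXiv:2006.09583.
\bibitem{BS2} E. Bashtova and A. Shashkin. Strong Gaussian approximation for cumulative processes with heavy tails. arXiv:2007.15481.
\bibitem{Beck} J. Beck. Lower bounds on the approximation of the multivariate empirical process. \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985).
\bibitem{BCDM} E. Besan\c con, L. Coutin, L. Decreusefond and P. Moyal. Diffusive limits of Lipschitz functionals of Poisson measures. arXiv:2107.05339.
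\bibitem{Bonis} T. Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178 (2020).
\bibitem{Bor} A. A. Borovkov. On limit laws for service processes in multi-channel systems. \emph{Siberian Math. J.} 8 (1967).
\bibitem{CMU} M. D. Cattaneo, R. P. Masini and W. G. Underwood. Higher-order Yurinskii coupling. arXiv:2611.41795.
\bibitem{CY} M. D. Cattaneo and R. R. Yu. Strong approximations for empirical processes indexed by Lipschitz functions. arXiv:2406.04191.
\bibitem{CHS} M. Cs\"org\H o, L. Horv\'ath and J. Steinebach. Invariance principles for renewal processes. \emph{Ann. Probab.} 15 (1987).
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I, II. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975) and 34 (1976).
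\bibitem{KP} E. V. Krichagina and A. A. Puhalskii. A heavy-traffic analysis of a closed queueing system with a $GI/\infty$ service center. \emph{Queueing Systems} 25 (1997).
\bibitem{Kurtz} T. G. Kurtz. Strong approximation theorems for density dependent Markov chains. \emph{Stochastic Process. Appl.} 6 (1978).
\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geom. Funct. Anal.} 25 (2015).
\bibitem{Lorden} G. Lorden. On excess over the boundary. \emph{Ann. Math. Statist.} 41 (1970).
\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.} 182 (2015).
\bibitem{Massart} P. Massart. Strong approximation for multivariate empirical and related processes, via KMT constructions. \emph{Ann. Probab.} 17 (1989).
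\bibitem{Nelson} E. Nelson. The free Markoff field. \emph{J. Funct. Anal.} 12 (1973).
\bibitem{OV} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173 (2000).
\bibitem{Pisier} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.
\bibitem{Rio} E. Rio. Local invariance principles and their application to density estimation. \emph{Probab. Theory Related Fields} 98 (1994).
\bibitem{Spencer} J. Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.} 289 (1985).
\bibitem{Stein} E. M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.
\bibitem{Whitt} W. Whitt. On the heavy-traffic limit theorem for $GI/G/\infty$ queues. \emph{Adv. in Appl. Probab.} 14 (1982).
\end{thebibliography}

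\end{document}
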